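\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}

\title[Thermostats and the index form]{Thermostats without conjugate points\\ and the index form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Echevarría Cuesta and Marshall Reber on thermostats without conjugate points: the Hopf-type inequality for the thermostat curvature, with its equality case, and the equivalence between transverse Green bundles and the projectively Anosov property. Both come from the non-negativity of the index form. For the first, we average the form over the unit tangent bundle. For the second, we move the origin of time to the point where a test function is largest. This turns pointwise transversality into uniform transversality, and domination follows by one integration.
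\end{abstract}

\maketitle

\section{Introduction}

A thermostat describes a particle on a surface that is steered, but never sped up or slowed down, by a force which may depend on its direction of motion. Geodesic and magnetic flows are examples, but a general thermostat preserves no volume. Echevarría Cuesta and Marshall Reber \cite{EM} showed that the theorems of Hopf and Eberlein on surfaces without conjugate points nevertheless extend to this setting. The purpose of this paper is to prove both extensions by a shorter route.

Fix a closed oriented Riemannian surface $(M,g)$, with unit tangent bundle $\pi:SM\to M$, Gaussian curvature $K_g$ and Liouville form $\mu$. Write $X$ and $V$ for the geodesic and vertical vector fields, and set $H\coloneqq[V,X]$. For $\lambda\in\mathcal C^\infty(SM,\R)$, the flow $\varphi_t$ of the \emph{thermostat} $(M,g,\lambda)$ is generated by $F\coloneqq X+\lambda V$. The thermostat has \emph{no conjugate points} if, for every $x\in M$, the map
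\[
\exp_x^\lambda(tv)\coloneqq\pi(\varphi_t(v)),\qquad t\ge0,\ v\in S_xM,
\]
is a local diffeomorphism.

\subsection{Thermostat curvature and Hopf's theorem}

To a function $p:SM\to\R$ that is $\mathcal C^1$ along the flow one attaches, as in \cite{MP,EM}, the curvature
\[
\kappa_p\coloneqq\pi^*K_g-H\lambda+\lambda^2+Fp+p(p-V\lambda).
\]
The \emph{thermostat curvature} is $\K\coloneqq\kappa_{V\lambda}=\kappa_0+FV\lambda$. The first theorem extends \cite{Hopf}.

\begin{theorem}[{\cite[Theorem 1.3]{EM}}]\label{thm:hopf}
Suppose that $(M,g,\lambda)$ has no conjugate points, and let $p:SM\to\R$ be Borel measurable and $\mathcal C^1$ along the flow. Then
\begin{equation}\label{eq:hopf}
\int_{SM}\kappa_p\,\mu\le\int_{SM}(p-V\lambda)^2\mu,
\end{equation}
and equality forces $\K=0$.
\end{theorem}

Integrability is left implicit in \cite{EM}. We ask only that the left side of \eqref{eq:hopf} exist in $[-\infty,\infty]$, and equality refers to finite values.

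The proof in \cite{EM} follows Hopf. It constructs a measurable solution of a Riccati equation as a limit, integrates the equation, and treats equality by differentiating an identity that holds almost everywhere. Our proof needs neither Green bundles nor a Riccati equation. We average the index form, as Berger and Green did for geodesic flows (see \cite{Green63}), and a Jacobian weight in the form compensates for the loss of volume preservation. Equality is settled by perturbing the constant test function, a device familiar from stable minimal surfaces \cite{FS}. The intermediate inequality \eqref{eq:Q} is of a type known for thermostats, where it is usually derived from the Riccati equation; see \cite{DP}.

\subsection{Green bundles and domination}

Let $\Sigma\subset T^*(SM)$ be the plane bundle annihilating $F$, and let $\mathbb H^*\subset\Sigma$ be the line bundle annihilating both $F$ and $V$. The maps $d\varphi_t^{-\top}$ preserve $\Sigma$. When there are no conjugate points, the \emph{Green bundles} are the limits
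\begin{equation}\label{eq:green}
G_s^*(v)\coloneqq\lim_{T\to\infty}d\varphi_{-T}^{-\top}\,\mathbb H^*(\varphi_T(v)),\qquad
G_u^*(v)\coloneqq\lim_{T\to\infty}d\varphi_{T}^{-\top}\,\mathbb H^*(\varphi_{-T}(v)).
\end{equation}
Their existence is reproved in \S\ref{sec:green}. The flow is \emph{projectively Anosov} if $T(SM)/\R F$ is the direct sum of invariant line bundles $\mathcal E_s$ and $\mathcal E_u$ for which, with constants $C\ge1$ and $0<\rho<1$,
\begin{equation}\label{eq:dom}
\|d\varphi_t|_{\mathcal E_s(v)}\|\,\|d\varphi_{-t}|_{\mathcal E_u(\varphi_t(v))}\|\le C\rho^t,\qquad v\in SM,\ t\ge0.
\end{equation}
Norms come from the Sasaki metric. We write $E^*_{s/u}\subset\Sigma$ for the annihilator of $\mathcal E_{s/u}$. The second theorem, which the authors of \cite{EM} call their main result, extends \cite[Theorem 3.2]{Eberlein}.

\begin{theorem}[{\cite[Theorem 1.6]{EM}}]\label{thm:main}
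A thermostat without conjugate points is projectively Anosov if and only if $G_s^*(v)\cap G_u^*(v)=\{0\}$ for every $v\in SM$. In that case the Green bundles are continuous and $G^*_{s/u}=E^*_{s/u}$.
\end{theorem}

We know of two earlier routes from transversality to hyperbolicity or domination.
\begin{itemize}
\item Eberlein's route is followed in \cite{MS} for magnetic flows and in \cite{EM} for thermostats. One proves that Jacobi fields with a zero are unbounded, compares their values at different times by a compactness argument with four cases, and characterizes the Green bundles by boundedness. In \cite{EM} this yields continuity of the bundles, then a function $p$ with $\kappa_p<0$, and finally domination by \cite[Theorem 3.7]{MP}.
\item The route used for Hamiltonian flows and twist maps \cite{CI,Arnaud} first shows that bounded orbits of the linearized flow lie in both Green bundles. It then applies a separate theorem, in the tradition of Sacker and Sell \cite{SS}, by which a symplectic cocycle without non-zero bounded orbits is hyperbolic. Contreras and Offin \cite{CO} use the resulting criterion to deduce hyperbolicity from uniform positivity of the index form.
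\end{itemize}

We use none of these intermediate results. Let $\Delta\ge0$ be the difference between the slopes of the two Green bundles. The ratio of the unstable to the stable Jacobi field is $\exp\int\Delta\,dt$, so everything depends on passing from $\Delta>0$ to $\inf\Delta>0$. Compactness alone does not do this, because $\Delta$ is a priori only upper semicontinuous. Our observation is that $\Delta$ is a limit of values of the index form on compactly supported functions. Unlike a Jacobi field, such a function always has a maximum, and recentering it there can only lower its normalized index. A single limit then finishes the argument (Proposition \ref{prop:gap}).

Normalizing at a maximum is an old idea, applied to Jacobi fields in \cite{Eberlein}. The convergence of test functions of small index to a positive solution is the null-sequence argument of criticality theory \cite{PT}. We have not seen the two combined to prove Theorem \ref{thm:main} or its geodesic version.

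\subsection{Organization of the paper}

In \S\ref{sec:index} we derive the Jacobi equation, introduce the index form, prove Theorem \ref{thm:hopf}, and construct the Green bundles. The lemmas there are classical in substance (see \cite[Chapter XI]{Hartman} and, for thermostats, \cite{AD,EM,EM2}), and we prove them all. In \S\ref{sec:transverse} we prove Theorem \ref{thm:main}. Beyond elementary analysis, we rely only on the commutation formulas for $X,H,V$ and the invariance of $\mu$ under $X$ and $V$.

\section{Conjugate points and the index form}\label{sec:index}

From now on, $(M,g,\lambda)$ has no conjugate points. In formulas along the orbit of $v$, functions on $SM$ are evaluated at $\varphi_t(v)$. We write $a\asymp b$ if $a/b$ lies between two positive constants that depend only on the thermostat.

\subsection{The Jacobi equation}

Since $X$ and $V$ preserve $\mu$, we have $\operatorname{div}_\mu F=V\lambda$. Hence the Jacobian of $\varphi_t$ at $v$ is
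\[
j_v(t)\coloneqq\exp\int_0^t(V\lambda)(\varphi_\tau(v))\,d\tau .
\]
It satisfies $j_v(\tau+t)=j_v(\tau)\,j_{\varphi_\tau(v)}(t)$ and, for Borel functions $u$ that are integrable or non-negative,
\begin{equation}\label{eq:change}
\int_{SM}u(\varphi_t(v))\,j_v(t)\,\mu(v)=\int_{SM}u\,\mu .
\end{equation}
For $\xi\in\Sigma(v)$, put $\xi_t\coloneqq d_v\varphi_t^{-\top}(\xi)$.

\begin{lemma}\label{lem:jacobi}
The assignment $\xi\mapsto y$, where $y(t)\coloneqq\xi_t(V)$, identifies $\Sigma(v)$ with the space of solutions of
\begin{equation}\label{eq:jacobi}
\ddot y+V(\lambda)\dot y+\K y=0,\qquad\text{that is,}\qquad \frac{d}{dt}(j_v\dot y)+j_v\K y=0 .
\end{equation}
For $\xi\ne0$ we have $\|\xi_t\|\asymp|y(t)|+|\dot y(t)|$, and $y$ has at most one zero.
\end{lemma}

\begin{proof}
The formulas $[V,X]=H$, $[V,H]=-X$ and $[X,H]=\pi^*(K_g)V$ give
\[
[F,V]=-H-V(\lambda)V,\qquad [F,H]=-\lambda F+\kappa_0V .
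\]
For any vector field $Y$, the derivative of $\xi_t(Y)$ is $\xi_t([F,Y])$. Therefore
\[
\dot y=-\xi_t(H)-V(\lambda)y,\qquad \frac{d}{dt}\,\xi_t(H)=\kappa_0y,
\]
and \eqref{eq:jacobi} follows. Since $(F,H,V)$ is a frame, $\xi\mapsto(y(0),\dot y(0))$ is a smooth trivialization of $\Sigma$ over the compact space $SM$. This gives the identification and the comparison of norms.

Suppose that $\xi\ne0$ and that $y$ has two zeros. After moving $v$ along its orbit, they are $0$ and $T>0$. Then $\xi_T$ annihilates $F$, $V$ and $d\varphi_T(V)$, so $d\varphi_T(V)\in\R F\oplus\R V$. Thus $d\pi(d\varphi_T(V))$ is a multiple of $d\pi(F)$. These vectors are the angular and radial derivatives of $\exp^\lambda_{\pi(v)}$ at $Tv$, which contradicts the absence of conjugate points.
\end{proof}

A \emph{solution} will always mean a solution of \eqref{eq:jacobi} on $\R$. A non-trivial solution $y\ge0$ is positive, because a zero of $y$ would be a double zero.

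\subsection{The index form}

For a Lipschitz function $f:\R\to\R$ with compact support, define
\[
I_v(f)\coloneqq\int_\R(\dot f^2-\K f^2)\,j_v\,dt .
\]
An index form for thermostats, written for the normal form of \eqref{eq:jacobi}, is used in \cite{EM2}. The next identity goes back to Jacobi.

\begin{lemma}\label{lem:index}
If a solution $y$ has no zero on an interval containing the support of $f$, and $h\coloneqq f/y$, then
\begin{equation}\label{eq:square}
I_v(f)=\int j_v\,y^2\dot h^2\,dt .
\end{equation}
Consequently, $I_v(f)\ge0$ for all $v$ and $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:jacobi}, we have $(\dot f^2-\K f^2)j_v=j_vy^2\dot h^2+\frac{d}{dt}(j_vy\dot yh^2)$, and we integrate. For the last assertion, take a non-trivial solution that vanishes at a point to the left of the support of $f$. By Lemma \ref{lem:jacobi}, it has no other zero.
\end{proof}

This is all that the first theorem requires.

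\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Let $u\in\mathcal C^\infty(SM,\R)$, and let $\chi\in\mathcal C_c^\infty(\R)$ satisfy $\int\chi^2\,dt=1$. Apply Lemma \ref{lem:index} to $f(t)=\chi(t)u(\varphi_t(v))$ and integrate over $v$. By \eqref{eq:change} and $\int\chi\dot\chi\,dt=0$,
\begin{align*}
0&\le\int_\R\int_{SM}\big((\dot\chi u+\chi Fu)^2-\K\chi^2u^2\big)\,\mu\,dt\\
&=\int_{SM}\big((Fu)^2-\K u^2\big)\mu+\int_\R\dot\chi^2\,dt\int_{SM}u^2\mu .
\end{align*}
Replacing $\chi$ by $T^{-1/2}\chi(\cdot/T)$ and letting $T\to\infty$, we get
\begin{equation}\label{eq:Q}
\int_{SM}\K u^2\mu\le\int_{SM}(Fu)^2\mu .
\end{equation}
For $u=1+\varepsilon\K$, this reads
\[
\int_{SM}\K\,\mu+2\varepsilon\int_{SM}\K^2\mu\le O(\varepsilon^2).
\]
Taking $\varepsilon=0$ gives $\int\K\,\mu\le0$. If $\int\K\,\mu=0$, then dividing by $\varepsilon$ and letting $\varepsilon\to0^+$ gives $\K=0$. This proves the case $p=V\lambda$.

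For general $p$, put $q\coloneqq p-V\lambda$. We may assume that $q\in L^2(\mu)$, as otherwise there is nothing to prove. By the definition of $\kappa_p$,
\begin{equation}\label{eq:gauge}
\kappa_p=\K+q^2+b,\qquad b\coloneqq Fq+qV\lambda ,
\end{equation}
so the integral of $b$ exists in $[-\infty,\infty]$. Along each orbit,
\[
j_v(1)\,q(\varphi_1(v))-q(v)=\int_0^1b(\varphi_t(v))\,j_v(t)\,dt .
\]
Integrate over $v$, applying Tonelli's theorem separately to the positive and negative parts of $b$. By \eqref{eq:change}, the left side gives $0$ and the right side gives $\int b\,\mu$. Hence $\int\kappa_p\,\mu-\int q^2\mu=\int\K\,\mu$, and the theorem follows from the case already proved.
\end{proof}

\subsection{Green bundles}\label{sec:green}

Fix $v\in SM$. For $T\ne0$, Lemma \ref{lem:jacobi} provides a unique solution $y_T$ with $y_T(0)=1$ and $y_T(T)=0$. It spans the line $d\varphi_{-T}^{-\top}\mathbb H^*(\varphi_T(v))$, and its slope $w_T(v)\coloneqq\dot y_T(0)$ is continuous in $v$.

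Let $y$ be any solution with $y(0)=1$. On the largest interval around $0$ where $y>0$, set
\[
A_y(t)\coloneqq\int_0^t\frac{d\tau}{j_v(\tau)\,y(\tau)^2}.
\]
Differentiation shows that $yA_y$ solves \eqref{eq:jacobi} there, with initial data $(0,1)$. For $T\neq0$ in this interval, it follows that $y_T=y\,(1-A_y/A_y(T))$, and so
\begin{equation}\label{eq:slope}
w_T(v)=\dot y(0)-\frac1{A_y(T)} .
\end{equation}

Apply \eqref{eq:slope} to $y=y_N$, which is positive on $(-\infty,N)$, with $N>0$ arbitrarily large. It shows that, for $T>0$, the slope $w_T$ increases with $T$, the slope $w_{-T}$ decreases with $T$, and $w_T<w_{-T}$. We therefore have finite limits
\[
w_s\coloneqq\lim_{T\to\infty}w_T,\qquad w_u\coloneqq\lim_{T\to\infty}w_{-T},\qquad \Delta\coloneqq w_u-w_s\ge0 .
\]
Thus the limits \eqref{eq:green} exist, and their definition makes them invariant. They are spanned by the solutions $y_s$ and $y_u$ with initial data $(1,w_s(v))$ and $(1,w_u(v))$. In particular, they are transverse at $v$ exactly when $\Delta(v)>0$.

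As limits of the $y_{\pm T}$, the solutions $y_s$ and $y_u$ are non-negative, hence positive. By invariance, $\dot y_{s/u}(t)/y_{s/u}(t)=w_{s/u}(\varphi_t(v))$, so
\begin{equation}\label{eq:ratio}
\frac{y_u(t)}{y_s(t)}=\exp\int_0^t\Delta(\varphi_\tau(v))\,d\tau .
\end{equation}

\begin{lemma}\label{lem:positive}
There is a constant $a>0$ such that, for every $v\in SM$ and every positive solution $y$ with $y(0)=1$, the following hold.
\begin{enumerate}
\item[(a)] We have $|\dot y|\le ay$. In particular, the corresponding covector satisfies $\|\xi_t\|\asymp y(t)$.
\item[(b)] We have $y=y_s$ if and only if $A_y(t)\to\infty$ as $t\to\infty$, and $y=y_u$ if and only if $A_y(t)\to-\infty$ as $t\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w=\dot y/y$ is defined on all of $\R$ and satisfies
\begin{equation}\label{eq:riccati}
\dot w+w^2+V(\lambda)w+\K=0 .
\end{equation}
Since $V\lambda$ and $\K$ are bounded, we can choose $a$ so that $\dot w\le-w^2/2$ whenever $|w|\ge a$. A value $w\le-a$ would make $w$ blow up in finite forward time, and a value $w\ge a$ would do so in finite backward time. This proves (a). For (b), let $T\to\pm\infty$ in \eqref{eq:slope}.
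\end{proof}

\section{Transverse Green bundles}\label{sec:transverse}

The following proposition is the key step.

\begin{proposition}\label{prop:gap}
If $\inf_{SM}\Delta=0$, then $\Delta(v)=0$ for some $v\in SM$.
\end{proposition}

\begin{proof}
Given $v\in SM$ and $T>0$, let $f$ equal $y_{-T}$ on $[-T,0]$, equal $y_T$ on $[0,T]$, and vanish elsewhere. Integrating by parts on the two intervals gives
\[
I_v(f)=w_{-T}(v)-w_T(v),
\]
which tends to $\Delta(v)$ as $T\to\infty$. So the hypothesis provides points $v_n$ and compactly supported Lipschitz functions $f_n$ with
\begin{equation}\label{eq:null}
f_n(0)=1,\qquad I_{v_n}(f_n)\to0 .
\end{equation}

We now recenter. Let $m_n\ge1$ be the maximum of $j_{v_n}f_n^2$, attained at $\tau_n$. Replace $v_n$ by $\varphi_{\tau_n}(v_n)$ and $f_n$ by $f_n(\tau_n+\cdot)/f_n(\tau_n)$. By the cocycle identity for $j$, this translates the function $j_{v_n}f_n^2$ and divides both it and $I_{v_n}(f_n)$ by $m_n$. Hence \eqref{eq:null} still holds, and in addition
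\begin{equation}\label{eq:bounded}
j_{v_n}f_n^2\le1\quad\text{on }\R .
\end{equation}

Let $y^{(n)}$ be the positive solution $y_s$ along the orbit of $v_n$. By compactness of $SM$ and Lemma \ref{lem:positive}(a), we may pass to a subsequence along which $v_n\to v$ and $\dot y^{(n)}(0)$ converges. Then $j_{v_n}\to j_v$ and $y^{(n)}\to y$ locally uniformly, where $y$ is a solution along the orbit of $v$. It satisfies $y(0)=1$ and $y\ge0$, so it is positive. For each fixed $t$, the Cauchy--Schwarz inequality and \eqref{eq:square} give
\[
\left|\frac{f_n(t)}{y^{(n)}(t)}-1\right|^2\le I_{v_n}(f_n)\left|\int_0^t\frac{d\tau}{j_{v_n}(\tau)\,y^{(n)}(\tau)^2}\right|\longrightarrow0 .
\]
Thus $f_n\to y$ pointwise, and \eqref{eq:bounded} yields $j_vy^2\le1$. It follows that $|A_y(t)|\ge|t|$ for all $t$. By Lemma \ref{lem:positive}(b), we have $y_s=y=y_u$, that is, $\Delta(v)=0$.
\end{proof}

To conclude, we read \eqref{eq:dom} on $\Sigma$, the dual of $T(SM)/\R F$. An invertible $2\times2$ matrix $L$ satisfies $L^{-\top}R=RL/\det L$, where $R$ is the rotation by $\pi/2$. So $L^{-\top}$ stretches the annihilator of a line by $1/|\det L|$ times the factor by which $L$ stretches that line. The determinant cancels in ratios, and therefore \eqref{eq:dom} is equivalent to
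\begin{equation}\label{eq:dual}
\frac{\|\xi^s_t\|}{\|\xi^u_t\|}\le C\rho^t\,\frac{\|\xi^s\|}{\|\xi^u\|},\qquad \xi^{s/u}\in E^*_{s/u}(v)\setminus\{0\},\ v\in SM,\ t\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the Green bundles are transverse everywhere. By Proposition \ref{prop:gap}, we have $\Delta\ge\delta$ for some constant $\delta>0$. Let $\xi^s$ and $\xi^u$ correspond to $y_s$ and $y_u$. Lemma \ref{lem:positive}(a) and \eqref{eq:ratio} give
\[
\frac{\|\xi^s_t\|}{\|\xi^u_t\|}\asymp\frac{y_s(t)}{y_u(t)}\le e^{-\delta t},\qquad t\ge0 .
\]
Since $\|\xi^s\|\asymp1\asymp\|\xi^u\|$, this is \eqref{eq:dual} for the invariant splitting $\Sigma=G_s^*\oplus G_u^*$.

The same estimate gives continuity. Comparing initial data shows that $y_u=y_s(1+\Delta(v)A_{y_s})$. By \eqref{eq:slope} and \eqref{eq:ratio}, for $T>0$,
\[
0<w_s(v)-w_T(v)=\frac{\Delta(v)}{y_u(T)/y_s(T)-1}\le\frac{2a}{e^{\delta T}-1}.
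\]
So $w_s$ is a uniform limit of continuous functions. Exchanging $s$ and $u$ and replacing $T$ by $-T$ gives the same bound for $w_{-T}-w_u$. Hence both Green bundles are continuous, and the flow is projectively Anosov.

Conversely, suppose that \eqref{eq:dual} holds for an invariant splitting $\Sigma=E_s^*\oplus E_u^*$. Fix $v\in SM$ and a non-zero $\xi\in E_s^*(v)$, and let $\eta\in G_s^*(v)$ correspond to $y_s$. The ratio $\|\xi_t\|/\|\eta_t\|$ is bounded for $t\ge0$. Indeed, it is constant if $\eta\in E_s^*(v)$, and it tends to $0$ by \eqref{eq:dual} if $\eta$ has a non-zero component in $E_u^*(v)$.

Write the solution corresponding to $\xi$ as $y=y_s(c_0+c_1A_{y_s})$, with constants $c_0$ and $c_1$. By Lemmas \ref{lem:jacobi} and \ref{lem:positive}(a), the ratio $y/y_s$ is also bounded for $t\ge0$. Since $A_{y_s}(t)\to\infty$ by Lemma \ref{lem:positive}(b), we must have $c_1=0$. Thus $E_s^*(v)=G_s^*(v)$. The same argument for $t\to-\infty$ gives $E_u^*(v)=G_u^*(v)$, so the Green bundles are transverse.
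\end{proof}

\begin{remark}
The negatively curved gauge of \cite[Theorem 1.8]{EM}, which is a step in the proof given there, is now a by-product. If the Green bundles are transverse, then $p\coloneqq V\lambda+(w_s+w_u)/2$ is continuous, and it is smooth along the flow. As in \cite{EM}, averaging the equations \eqref{eq:riccati} for $w_s$ and $w_u$ and using \eqref{eq:gauge} gives $\kappa_p=-\Delta^2/4<0$.
\end{remark}

\end{document}
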